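\documentclass{llncs}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}

\title{Weakly chordal induced subgraphs:\\ worst-case bounds below $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph with $n$ vertices has $O(2^{(1-\eps)n})$ maximal
weakly chordal induced subgraphs, where $\eps>0$ is an absolute constant.
It follows that a largest one can be found deterministically, in
polynomial space, and exponentially faster than by exhaustive search.
The counting bound needs both long holes and long antiholes to be
forbidden. If only long holes, or only odd holes, are forbidden, there
can be $(2-o(1))^n$ maximal induced subgraphs.
\end{abstract}

\section{Introduction}

Weakly chordal graphs were defined by Hayward \cite{hay}. They are the
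graphs that have no induced cycle of length at least five, and whose
complements have none either. They are perfect, and they include all
chordal graphs, their complements, chordal bipartite graphs and
permutation graphs. We study weakly chordal induced subgraphs of an
arbitrary graph $G$ with $n$ vertices.

For every nontrivial hereditary class $\Pi$, finding a largest induced
subgraph in $\Pi$ is NP-hard \cite{ly}. If $\Pi$ is recognizable in
polynomial time, exhaustive search takes $2^nn^{O(1)}$ steps. Whether the
base 2 can always be lowered is a long-standing problem, stated as
Hypothesis 1 by Bliznets, Fomin, Pilipczuk and Villanger \cite{bfpv}. The
answer is positive for many classes of bounded treewidth \cite{ftv}, for
$d$-degenerate graphs \cite{pp}, and for chordal and interval graphs
\cite{bfpv}. A companion problem is to bound the number of {\em maximal}
induced subgraphs in $\Pi$, as has been done for edgeless graphs
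\cite{mm} and forests \cite{fgpr}. For weakly chordal graphs, as far as
we know, no bound with a base below 2 was available for either problem.

We settle both problems for this class, and for each of its subclasses
defined by finitely many further forbidden induced subgraphs. We show
that there are $O(2^{(1-\eps)n})$ maximal solutions. We also give a
deterministic algorithm that finds a largest solution and a randomized
algorithm that lists all maximal ones, both with a base below 2. The main
new tool is a packing inequality for weakly chordal graphs (Theorem
\ref{pack}).

Existing methods do not appear to give these results. The algorithm of
\cite{bfpv} needs balanced clique separators, which weakly chordal graphs
may lack. Monotone local search \cite{fgls} needs a single-exponential
parameterized algorithm, whereas deletion to weakly chordal graphs is
W[2]-hard \cite{heg}. The recent refutations of the Exponential Time
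Hypothesis \cite{ant,oai} have led to subexponential algorithms for
deletion to finitely defined classes and to classes of forests
\cite{kun,tsur}. These rest on short encodings by formulas of bounded
width, and we know of no such encoding of weak chordality. They also give
no bound on the number of solutions.

\section{Preliminaries}

A {\em long hole} is an induced cycle of length at least five, and a
{\em long antihole} is the complement of one. We treat edges as
two-element sets and write $T+v$ for $T\cup\{v\}$. By $N[Q]$ we denote
$Q$ together with all its neighbors. Logarithms are binary, and $\Ent$ is
the binary entropy function. For $\zeta\le1/2$, an $n$-element set has at
most $2^{\Ent(\zeta)n}$ subsets of size at most $\zeta n$.

Let $F$ be a graph and $M\subseteq V(F)$. We write $d_M$ for distance in
$F-M$, which may be infinite. The distance between two sets is the least
distance between their elements. An edge of $F-M$ is {\em $M$-full} if
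every vertex of $M$ has a neighbor in it. The ends of such an edge are
{\em $M$-full vertices}. An {\em anticomponent} of $M$ is the vertex set
of a component of the complement of $F[M]$. A vertex is {\em complete} to
a set if it is adjacent to all its elements.

Part (d) of the next lemma is a variant of a theorem of Hayward on
minimal separators \cite{hay}.

\begin{lemma}\label{basic}
Let $F$ be weakly chordal.
\begin{enumerate}
\item[(a)] A vertex outside an induced path that is adjacent to both its
ends has a neighbor in every edge of the path.
\item[(b)] If $w_0w_1w_2w_3$ is an induced path, then every walk from
$w_0$ to $w_3$ meets $N[\{w_1,w_2\}]\setminus\{w_0,w_3\}$.
\item[(c)] Let $p_0\ldots p_m$ be a shortest path between edges $e$ and
$f$ in $F-M$. If $x\in M$ has neighbors in both $e$ and $f$, then it has
a neighbor in $p_ip_{i+1}$ for $1\le i\le m-2$.
\item[(d)] If $e,f$ are $M$-full edges with $d_M(e,f)\ge2$, and $Y$ is an
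anticomponent of $M$, then some end of $e$ is complete to $Y$.
\end{enumerate}
\end{lemma}
Proof: If (a) fails, two consecutive neighbors of the vertex are at least
three steps apart on the path, which gives a long hole. If (b) fails, an
induced path from $w_0$ to $w_3$ within the walk forms a long hole with
$w_1$ and $w_2$. For (c), take an induced path within
$e\cup f\cup\{p_0,\ldots,p_m\}$ from a neighbor of $x$ in $e$ to one in
$f$. It contains $p_1,\ldots,p_{m-1}$, and (a) applies.

For (d), call an induced path $y_1\ldots y_t$ of the complement of $F[M]$
{\em bad} for an edge if one end of the edge is nonadjacent to $y_1$ and
the other to $y_t$. If (d) fails, some path is bad for $e$. Take a
shortest path that is bad for $e$ or $f$. By symmetry, let it be bad for
$e=pq$, and let $f=ab$. Then $t\ge2$ and, by minimality, the only
non-neighbors of $p$ and $q$ on the path are $y_1$ and $y_t$,
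respectively.

If $a$ is complete to the path, then $a,p,y_1,\ldots,y_t,q$ is a long
antihole. The same holds for $b$. Otherwise, by minimality, we may assume
that the only non-neighbors of $a$ and $b$ on the path are $y_1$ and
$y_t$, respectively. For $t\ge3$ we get the long antihole
$p,y_1,\ldots,y_t,b$. For $t=2$ we get the long hole $y_1qpy_2ab$.
\hfill$\Box$

\section{The counting scheme}\label{scheme}

We fix a finite, possibly empty, family $\mathcal X$ of graphs. Let $\Pi$
be the class of weakly chordal graphs with no induced subgraph in
$\mathcal X$. A {\em solution} is a set $S\subseteq V(G)$ with
$G[S]\in\Pi$.

We hide a small random set $R$ of vertices and recover most of a maximal
solution $S$ on $R$ from $S\setminus R$. Saving bits by predicting
coordinates is the idea of the coding lemma of Paturi, Pudl\'ak and Zane
\cite{ppz}. The difficulty here is that $v\notin S$ may be excluded only
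by very long holes, all of which meet $R$. However, such a vertex either
joins $S$ near one of a few ends of long paths, which we can afford to
mark, or it joins a long path from the side. Few vertices of $S$ do
either. The following test makes this precise.

Let $r,j$ be positive integers, $F$ a graph and $Z$ a set. A vertex
$u\notin M$ is a {\em $j$-cut for $M$} if two different components of
$F-M-u$ contain $M$-full vertices whose $d_M$-distances from $u$ are
finite and at least $j$. We say that $u$ is {\em flagged in $F$} (with
respect to $Z,r,j$) if, for some $M$, it is a $j$-cut for $M$ and one of
the following holds:
\begin{enumerate}
\item[(F1)] some $M$-full edge $e\subseteq Z$ satisfies $d_M(u,e)\le3r$;
\item[(F2)] there are $M$-full edges $e,f_1,f_2$ avoiding $u$ such that
$u$ has a neighbor in $e$ and
\[
d_{M+u}(e,f_1)\le j+2r,\quad d_{M+u}(e,f_2)\le j+2r,\quad
d_{M+u}(f_1,f_2)\ge2j-4.
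\]
\end{enumerate}
We prove the next two propositions in Sections \ref{flags} and
\ref{holes}. In both, $r\ge200$ is an integer, $A\ge40$ is an even
integer, and $j=Ar$.

\begin{proposition}\label{few}
There is an absolute integer constant $K\ge1$ such that, for every $Z$,
at most $K(r|Z|+n/A+n/r)$ vertices are flagged in a weakly chordal graph
with at most $n$ vertices.
\end{proposition}

\begin{proposition}\label{wit}
Let $G[S]$ be weakly chordal. There are numbers $\lambda_h\ge0$ with
$\sum_{h\ge70}\lambda_h\le232n$ such that, for all $r$ and $A$, some set
$Z\subseteq S$ with $|Z|\le2A\lambda_r$ has the following property. If
$G[S+v]$ has a long hole, then there is $W\subseteq S$, $|W|\le7j$, such
that whenever $W\subseteq T\subseteq S$, either $G[T+v]$ is not weakly
chordal or $v$ is flagged in it.
\end{proposition}

They imply our main results.

\begin{theorem}\label{count}
There is $\eps>0$, depending only on $\mathcal X$, such that every graph
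with $n$ vertices has $O(2^{(1-\eps)n})$ maximal solutions.
\end{theorem}
Proof: Put $A=2000K$ and $\eta=1/(48000A)$. Let $r_0\ge3/\eta$ be an
integer exceeding the order of every graph in $\mathcal X$. Since
$\sum1/(r\log r)$ diverges, there is a constant $r_1$ with
\[
\sum_{r=r_0}^{r_1}\frac{\eta}{2Ar\log r}>464.
\]
Let $S$ be a maximal solution. We apply Proposition \ref{wit} to $G$ and
to its complement. For some $r\in[r_0,r_1]$, the two numbers $\lambda_r$
sum to at most $\eta n/(2Ar\log r)$. We assign $S$ to such an $r$. The
union $Z$ of the two corresponding sets satisfies $|Z|\le\zeta n$, where
$\zeta=\eta/(r\log r)$. Note that enlarging $Z$ preserves flags.

Put $j=Ar$ and $\delta=1/(2000j)$. Let $R$ contain each vertex of $G$
independently with probability $\delta$, and let $T=S\setminus R$. Let
$D$ consist of those $v\in R$ for which $G[T+v]\notin\Pi$, or $v$ is
flagged in $G[T+v]$ or in its complement. The set $D$ is determined by
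$R,T,Z$ and $r$. We show that it is close to $R\setminus S$.

Let $v\notin S$. Then $G[S+v]$ contains a long hole, a long antihole or a
member of $\mathcal X$. In each case there is a set $W\subseteq S$ of at
most $7j$ vertices such that $v\in R$ and $W\cap R=\emptyset$ imply
$v\in D$. Thus $\Pr(v\in R\setminus D)\le7j\delta^2<0.004\,\delta$.

For $u\in S$, let $E_u$ be the event that $u$ is flagged in $G[T+u]$ or
in its complement. It is independent of the event $u\in R$. Hence, as in
the sampling lemma of \cite{gw},
\[
\mathbb E|D\cap S|=\sum_{u\in S}\Pr(u\in R,\ E_u)
=\frac{\delta}{1-\delta}\sum_{u\in S}\Pr(u\in T,\ E_u).
\]
The last sum is the expected number of vertices flagged in $G[T]$ or in
its complement. We have $r|Z|\le n/A$ and $r\ge A$, so by Proposition
\ref{few} it is at most $6Kn/A=0.003n$.

The symmetric difference of $D$ and $R\setminus S$ therefore has expected
size at most $\delta n/100$. Call $R$ {\em good} for $S$ if
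$|R|\ge\delta n/2$ and this difference has at most $|R|/10$ elements. By
the inequalities of Markov and Chebyshev, for large $n$ the set $R$ is
good with probability at least $1/2$. So some fixed $R$ is good for at
least half of the solutions assigned to $r$.

Each of these solutions is determined by $T$, $Z$ and the symmetric
difference. Since $\Ent(\zeta)\le\zeta\log(3/\zeta)\le3\eta/r=\delta/8$
and $\Ent(1/10)<1/2$, their number is at most
\[
2^{n-|R|}\cdot2^{\delta n/8}\cdot2^{|R|/2}\le2^{(1-\delta/8)n}.
\]
Summing over $r\le r_1$ proves the theorem with $\eps=1/(16000Ar_1)$.
\hfill$\Box$

\begin{theorem}\label{alg}
There is $\eps'>0$, depending only on $\mathcal X$, such that a largest
solution can be found deterministically in time $O(2^{(1-\eps')n})$ and
polynomial space. Within the same time, a randomized algorithm lists all
maximal solutions with probability at least $1-2^{-n}$.
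\end{theorem}
Proof: Membership in $\Pi$ can be tested in polynomial time \cite{ss}.
Choose $0<\gamma<1/4$ with $\Ent(2\gamma)\le\eps/2$. We first test all
sets of size at least $(1/2+\gamma)n$. There are at most
$2^{\Ent(1/2-\gamma)n}$ of them. If none is a solution, then every
solution of size at least $(1/2-\gamma)n$ arises from a maximal one by
deleting at most $2\gamma n$ vertices. The number of {\em all} solutions
is then at most $2^{\Ent(1/2-\gamma)n}+O(2^{(1-\eps/2)n})$. As $\Pi$ is
hereditary, backtracking visits them all with polynomial overhead.

For listing, note that flags can be computed in polynomial time. Indeed,
if $u$ is a $j$-cut for $M$, then $M$ is the set of vertices with
neighbors in both of two distant $M$-full edges. This leaves at most
$n^4$ candidates for $M$. For each $r\in[r_0,r_1]$ we draw $2n$ sets $R$.
For each with $|R|\ge\delta n/2$, we decode all descriptions counted in
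the proof of Theorem \ref{count} and keep the maximal solutions. For
large $n$, a given one is missed with probability at most $2^{-2n}$.
Small $n$ are handled by exhaustive search.
\hfill$\Box$

\section{Full edges}

An edge can be $M$-full for many sets $M$. The next theorem shows that,
nevertheless, the number of widely spaced full edges is linear, even when
summed over all $M$.

\begin{theorem}\label{pack}
Let $F$ be weakly chordal and $Z\subseteq V(F)$. Let $\mathcal M$ be a
family of distinct subsets of $V(F)$. For each $M\in\mathcal M$, let
$\mathcal A(M)$ be a set of $M$-full edges contained in $Z$, at pairwise
$d_M$-distance at least $16$. Then
\[
\sum_{M\in\mathcal M}(|\mathcal A(M)|-4)\le|Z|.
\]
\end{theorem}
Proof: We may assume that $|\mathcal A(M)|\ge5$ for all $M$. We call the
edges in $\mathcal A(M)$ the {\em posts} of $M$, and regard posts of
different sets as different objects. We use two facts, the second of
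which follows from Lemma \ref{basic}(d):
\begin{enumerate}
\item[(P1)] a vertex with neighbors in two posts of $M$ belongs to $M$;
\item[(P2)] for every anticomponent $Y$ of $M$, every $M$-full edge has
an end complete to $Y$.
\end{enumerate}

\noindent{\bf Step 1: crossing sets.}
For $M,M'\in\mathcal M$, say that $M'$ {\em crosses} $M$ if it contains
vertices of two posts of $M$. Two such vertices are nonadjacent, so they
lie in one anticomponent of $M'$. By (P2) and (P1), $M$ then meets every
$M'$-full edge. In particular, crossing is symmetric. For crossing sets,
the vertices of $M$ on posts of $M'$ lie in one anticomponent of $M$,
which we denote by $Y(M,M')$.

A vertex outside $M$ is {\em safe} for $M$ if it belongs to every $M'$
that crosses $M$ and satisfies $|Y(M,M')|\ge|Y(M',M)|$. No vertex is safe
for two crossing sets.

We claim that every $M$-full edge $pq$ has a safe end. Otherwise, let
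$M_1\not\ni p$ and $M_2\not\ni q$ show that neither end is safe, and put
$Y_i=Y(M,M_i)$. By (P1), every vertex complete to $Y_i$ lies in $M_i$.
Thus $p$ is not complete to $Y_1$. By (P2), $q$ is, and so $q\in M_1$.
Similarly, $q$ is not complete to $Y_2$. Hence $Y_1\ne Y_2$, all vertices
of $Y_2$ are complete to $Y_1$, and $Y_2\subseteq M_1$.

Some post of $M$ avoids $N[q]$, and this post meets $Y(M_1,M)$. So $q$
has non-neighbors in both $Y(M_1,M)$ and $Y_2$. It follows that
$Y_2+q\subseteq Y(M_1,M)$, and $|Y_1|\ge|Y(M_1,M)|>|Y_2|$. By symmetry
$|Y_2|>|Y_1|$, a contradiction.

For each post $e$ of $M$ we now choose a vertex $q(e)$. Take an end $q_0$
of $e$. If some $M$-full edge joins $q_0$ to a vertex that is not safe,
let $q(e)$ be that vertex. Otherwise let $q(e)=q_0$. Put
\[
P(e)=\{p\colon\ p\,q(e)\mbox{ is an $M$-full edge}\}.
\]
All vertices of $P(e)$ are safe for $M$ and lie within $d_M$-distance 2
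of $e$. The set $P(e)$ contains an end of $e$, so it meets $Z$.

\medskip\noindent{\bf Step 2: a potential.}
A {\em base} of $M$ is a connected set $Q$, disjoint from $M$, that
contains one post and is at $d_M$-distance at least 8 from all the
others. Every post is a base. Let $U(M,Q)$ be the union of the components
of $F-N[Q]$ that contain posts of $M$. It avoids $M$, since
$M\subseteq N[Q]$. We fix a base minimizing $|U(M,Q)|$ and denote the
minimum by $\mu(M)$. The posts not in this base are {\em outer}. We prove
the following.
\begin{enumerate}
\item[$(*)$] If $M$ and $M'$ do not cross, $y\in M\setminus M'$, and
$d_{M'}(y,e')\le4$ for an outer post $e'$ of $M'$, then
$\mu(M)<\mu(M')$.
\end{enumerate}
Let $Q'$ be the fixed base of $M'$, so that $d_{M'}(y,Q')\ge4$. Some post
of $M$ avoids $M'$. Through it, every vertex of $M\setminus M'$ is within
$d_{M'}$-distance 3 of $y$. Hence $Q'$ avoids $M$.

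At most one post of $M$ is within $d_M$-distance 7 of $Q'$. Suppose that
$f$ and $g$ both are. Add to each the inner vertices of a shortest path
to $Q'$ in $F-M$. The two resulting sets are at $d_M$-distance at least
4. Together with $Q'$, they contain an induced path from a neighbor of
$y$ in $f$ to one in $g$. This path has an edge inside $Q'$. But $y$ has
no neighbor in $Q'$, contrary to Lemma \ref{basic}(a).

We define a base $Q$ of $M$. If no post of $M$ lies in the component of
$F-M$ containing $Q'$, let $Q$ be any post. Otherwise, let $f$ be a post
nearest to $Q'$ in $F-M$, and let $Q$ consist of $Q'$, $f$ and a shortest
path between them. A vertex of this path is at least as close to $f$ as
to any other post $g$, so it is at distance at least 8 from $g$. Thus $Q$
is a base.

In both cases $U(M,Q)$ avoids $N[Q']$. Each of its components contains a
neighbor of $y$, and $y$ is joined to $e'$ in $F-N[Q']$. Hence
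$U(M,Q)+y\subseteq U(M',Q')$. Since $y\notin U(M,Q)$, this proves $(*)$.

\medskip\noindent{\bf Step 3: charging.}
Let $e'$ be an outer post of $M'$. A set $M\in\mathcal M$ is
\begin{itemize}
\item of {\em type 1} for $e'$ if $M\supsetneq M'$ and some $M$-full edge
meets $P(e')$;
\item of {\em type 2} for $e'$ if $M$ does not cross $M'$, $q(e')\in M$,
and $q(e')$ is complete to $M'\setminus M$.
\end{itemize}
If there is a set of type 1, we charge $e'$ to an inclusion-minimal one.
If not, and there is a set of type 2, we charge $e'$ to one with the
largest $\mu$. Otherwise $e'$ is {\em free}. We need one more fact.
\begin{enumerate}
\item[$(**)$] Let $e,e'$ be distinct outer posts, of $M$ and $M'$
respectively, with $P(e)\cap P(e')\ne\emptyset$. Then $M$ has type 1 or 2
for $e'$, or $M'$ has type 1 or 2 for $e$.
\end{enumerate}
Let $p$ be a common vertex. We have $M\ne M'$, because posts of one set
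are far apart. The two sets do not cross, because $p$ is safe for both.
If one contains the other, the larger has type 1 for the post of the
smaller. So let them be incomparable, with $\mu(M)\le\mu(M')$. By $(*)$,
no $y\in M'\setminus M$ has $d_M(y,e)\le4$. Each such $y$ is therefore
nonadjacent to $p$, and hence adjacent to $q(e')$. The same distance
bound forces $q(e')\in M$. Thus $M$ has type 2 for $e'$, proving $(**)$.

{\em Each $M$ receives at most one charge of type 1.} Suppose that posts
$e_1,e_2$ of $M_1,M_2$ make such charges. Let $f_i$ be an $M$-full edge
meeting $P(e_i)$. Both edges are $M_1$-full and $M_2$-full, so $M_1$ and
$M_2$ do not cross. There are three possibilities.
\begin{itemize}
\item If $M_1=M_2$, a vertex of $M\setminus M_1$ has neighbors in $f_1$
and $f_2$. Then $d_{M_1}(e_1,e_2)\le8$, which is impossible.
\item If, say, $M_2\subsetneq M_1$, then $f_2$ shows that $M_1$ has type
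1 for $e_2$. This contradicts the minimality of $M$.
\item If they are incomparable, a vertex of $M_1\setminus M_2$ has a
neighbor in $f_2$, and $(*)$ gives $\mu(M_1)<\mu(M_2)$. By symmetry we
also get the reverse inequality.
\end{itemize}

{\em Each $M$ receives at most two charges of type 2.} Suppose that posts
$e_i$ of $M_i$, $i=1,2,3$, make such charges. No $M_i$ crosses $M$, so
some post $f$ of $M$ avoids all three. For each $i$, by (P2), an end $p$
of $f$ is complete to the anticomponent of $M$ containing $q(e_i)$. Every
non-neighbor of $q(e_i)$ in $M_i$ lies in $M$, and hence in this
anticomponent. So $p\in P(e_i)$.

As $f$ has only two ends, two of the sets $P(e_i)$ intersect. None of the
three posts has a set of type 1, so by $(**)$ we may assume that $M_1$
has type 2 for $e_2$. But $(*)$ with $y=q(e_1)$ gives $\mu(M)<\mu(M_1)$.
This contradicts the choice made for $e_2$.

By $(**)$, the sets $P(e)$ of free posts are pairwise disjoint, so at
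most $|Z|$ posts are free. At most $3|\mathcal M|$ posts are charged, and
$|\mathcal M|$ posts are not outer. The theorem follows.
\hfill$\Box$

\section{Skeletons}

In this section $F$ is a weakly chordal graph with at most $n$ vertices.
We approximate each graph $F-M$ by a forest, using the layering partition
of Brandst\"adt, Chepoi and Dragan \cite{bcd,cd}.

Choose a root in each component of $F-M$. The {\em level} of a vertex is
its distance from the root. Two vertices of level $i$ belong to the same
{\em node} if a path of $F-M$ with all levels at least $i$ joins them.
Two nodes are adjacent if an edge joins them. For a node of level $i>0$,
all adjacent vertices of level $i-1$ lie in one node, its parent. So the
nodes form a forest $\mathcal T(M)$. We write $\tau x$ for the node of
$x$ and $\dist$ for distance in $\mathcal T(M)$.

\begin{lemma}\label{layer}
(a) $\dist(\tau x,\tau y)\le d_M(x,y)\le\dist(\tau x,\tau y)+8$.\\
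(b) Let a vertex $u$ separate two vertices $x,y$ of one component of
$F-M$. Then the path from $\tau x$ to $\tau y$ contains a child $t$ of
$\tau u$ such that $u$ is the only vertex of $\tau u$ with a neighbor in
$t$.
\end{lemma}
Proof: The first inequality in (a) is clear. For the second, we walk from
$x$ and $y$ towards the root until both walks reach the same node. It
remains to show that $d_M(x,y)\le8$ when $x$ and $y$ share a node, say of
level $i$. We may assume $i>4$. Let $x=x_0,\ldots,x_i$ be a shortest path
to the root. Consider the walk from $x_1$ to $x$, then to $y$ through
levels at least $i$, then to the root by a shortest path, and then along
$x_i,\ldots,x_4$. By Lemma \ref{basic}(b), the shortest path from $y$
meets $N[\{x_2,x_3\}]$. It does so within four steps, so
$d_M(x,y)\le3+1+4$.

For (b), we may assume that the component $D$ of $F-M-u$ containing $x$
avoids the root. The neighbors of $u$ in $D$ form a node $t$, and $t$ and
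its descendants are exactly the nodes inside $D$. This node has the
required properties.
\hfill$\Box$

The {\em skeleton} $\Sigma(M)$ is the union of all paths of
$\mathcal T(M)$ between nodes of $M$-full vertices. An $M$-full edge is
{\em next to} a node $t$ if it has an end $z$ with $\dist(\tau z,t)\le1$.
By Lemma \ref{basic}(c), every vertex of a shortest path between two
$M$-full edges is $M$-full or adjacent to an $M$-full vertex. Hence every
node of $\Sigma(M)$ has an $M$-full edge next to it. Edges next to nodes
at distance $s$ are at $d_M$-distance at least $s-4$.

The {\em height} of a node of $\Sigma(M)$ is the largest $h$ such that it
is the midpoint of a path of length $2h$ in $\Sigma(M)$. Let
$\Sigma_h(M)$ be the subforest on the nodes of height at least $h$. Its
nodes of height exactly $h$ are precisely its nodes of degree at most 1.
So these forests arise by repeated removal of leaves, and each meets a
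component of $\mathcal T(M)$ in a subtree or not at all.

Let $\lambda_h$ be the number of nodes of height exactly $h$, summed over
all $M\subseteq V(F)$. Every node of height $h+1$ has a neighbor of
height $h$, and different nodes have different such neighbors. Thus
$\lambda_{h+1}\le\lambda_h$.

\begin{lemma}\label{ball}
Let $\Sigma_h(M)$ have $\ell$ nodes of degree at most $1$, and let $B$ be
its set of nodes of degree at least $3$. For any set $U$ of nodes of
$\mathcal T(M)$, at most $(3\rho+1)(|U|+\ell)$ nodes of $\Sigma_h(M)$ lie
within distance $\rho$ of $U\cup B$.
\end{lemma}
Proof: We may replace each node of $U$ by the nearest node of
$\Sigma_h(M)$, or drop it if there is none. In $\Sigma_h(M)$ we have
$\sum_{b\in B}(\deg b-2)\le\ell$. So $|B|\le\ell$, and the degrees of the
nodes in $U\cup B$ sum to at most $2|U|+3\ell$. Any other node to be
counted is determined by the first edge and the length of a shortest path
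to it from $U\cup B$.
\hfill$\Box$

\begin{lemma}\label{size}
$\sum_{h\ge70}\lambda_h\le232n$. Consequently, $\lambda_h\le464n/h$ for
$h\ge140$.
\end{lemma}
Proof: Let $\Sigma_{70}(M)\ne\emptyset$, and let $U$ be a largest set of
nodes of $\Sigma(M)$ at pairwise distance at least 20. There is a path of
length 140, so $|U|\ge8$. From each node of height 10, descend through
nodes of heights $9,\ldots,0$. The final nodes are at pairwise distance
at least 20, so at most $|U|$ nodes have height 10. Every node of
$\Sigma(M)$ is within distance 19 of $U$. By Lemma \ref{ball},
$\Sigma_{10}(M)$ has at most $116|U|\le232(|U|-4)$ nodes.

Choose an $M$-full edge next to each node of $U$. These edges are at
pairwise $d_M$-distance at least 16. Theorem \ref{pack} with $Z=V(F)$ now
gives the first bound. The second follows since $\lambda_h$ is
nonincreasing.
\hfill$\Box$

\section{Flagged vertices}\label{flags}

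We now prove Proposition \ref{few}. Let $F$ be the given graph and put
$h=j/2$, so that $\lambda_h=O(n/j)$. All implied constants are absolute.
If $u$ is a $j$-cut for $M$, Lemma \ref{layer} gives a node $t(u,M)$ that
is adjacent to $\tau u$ and has height at least $j-9\ge h$. For fixed
$M$, this node determines $u$.

\begin{lemma}\label{near}
Let $Z'\subseteq V(F)$ and $\rho\ge1$. There are $O(\rho(|Z'|+n/j))$
vertices that, for some $M$, are $j$-cuts for $M$ and lie within
$d_M$-distance $\rho$ of an $M$-full edge contained in $Z'$.
\end{lemma}
Proof: At most $\lambda_h$ sets $M$ have $\Sigma_h(M)\ne\emptyset$. For
each, choose a maximal family of $M$-full edges inside $Z'$ at pairwise
distance at least 16. By Theorem \ref{pack}, at most $|Z'|+4\lambda_h$
edges are chosen in total. If $u$ and $M$ are as in the statement, then
$t(u,M)$ is within distance $\rho+17$ of the node of an end of an edge
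chosen for $M$. We apply Lemma \ref{ball} and sum over $M$.
\hfill$\Box$

Thus $O(r|Z|+n/A)$ vertices are flagged through (F1). Let $u$ be flagged
through (F2), by $M,e,f_1,f_2$, and write $d'=d_{M+u}$. For $k=1,2$, fix
a shortest path $p_0^kp_1^k\ldots$ from $e$ to $f_k$ in $F-M-u$, and let
$m_k$ be its length. We have $m_1+m_2\ge2j-5$ and $m_k\le j+2r$, so
$m_k\ge r+2$.

\medskip\noindent{\bf Case 1.}
For some $k$, the vertex $u$ has a neighbor in each edge $p_i^kp_{i+1}^k$
with $1\le i\le r$.

Call a set $M^*$ {\em rich} if there are at least $r/17$ $M^*$-full edges
at pairwise $d_{M^*}$-distance at least 16. By Theorem \ref{pack} there
are $O(n/r)$ rich sets. Let $Z'$ be formed by one full edge for each of
them. By Lemma \ref{basic}(c), the $r$ edges above are $(M+u)$-full, and
every seventeenth of them shows that $M+u$ is rich. The edge chosen for
$M+u$ is $M$-full and contains a neighbor of $u$. By Lemma \ref{near}
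with $\rho=1$, this case accounts for $O(n/r)$ vertices.

\medskip\noindent{\bf Case 2.}
For both $k$, there is $1\le i\le r$ such that $u$ has no neighbor in
$p_i^kp_{i+1}^k$.

We first show that $d_M(u,f_k)\ge m_k-r$. Take a shortest path from $u$
to $f_k$ in $F-M$, and let $Q$ be this path without $u$. Put
\[
X=e\cup\{p_1^k,\ldots,p_i^k\},\qquad
X'=\{p_{i+1}^k,\ldots,p_{m_k}^k\}\cup f_k\cup V(Q).
\]
Both sets are connected and contain neighbors of $u$. If $Q$ avoids
$N[X]$, they are disjoint and $p_i^kp_{i+1}^k$ is the only edge between
them. This contradicts Lemma \ref{basic}(a). So $Q$ meets $N[X]$. Since
$d'(X,f_k)\ge m_k-i$, the inequality follows.

A path from $f_1$ to $f_2$ in $F-M$ either avoids $u$ or passes through
it. In both cases its length is at least $2j-2r-5$. Choosing
$b_k\in f_k$, we get
\[
d_M(b_1,b_2)\ge2j-3r,\qquad j-6r\le d_M(u,b_k)\le j+3r.
\]
Since $u$ is a $j$-cut, it separates $b_1$ and $b_2$ from an $M$-full
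vertex $a$ with $j\le d_M(a,u)<\infty$. So
$d_M(a,b_k)=d_M(a,u)+d_M(u,b_k)$.

Let $s$ be the median of $\tau a,\tau b_1,\tau b_2$. In a tree, the
median of $x,y,z$ is at distance
$(\dist(x,y)+\dist(x,z)-\dist(y,z))/2$ from $x$. By Lemma \ref{layer}(a),
\[
\dist(s,\tau a)\ge d_M(a,u)-8,\qquad\dist(s,\tau b_k)\ge j-7r.
\]
All three distances exceed $h$, so $s$ has degree at least 3 in
$\Sigma_h(M)$. The sum of the distances to $\tau a,\tau b_1,\tau b_2$
grows with each step away from $s$. At $\tau u$ it is at most
$d_M(a,u)+2j+6r$. Hence $\dist(\tau u,s)\le20r+8$, and $t(u,M)$ is within
distance $21r$ of $s$. By Lemma \ref{ball} with $U=\emptyset$, this case
accounts for $O(r\lambda_h)=O(n/A)$ vertices.

\medskip
Adding the three bounds proves Proposition \ref{few}.
\hfill$\Box$

\section{Long holes}\label{holes}

To prove Proposition \ref{wit}, we delete the vertices with many
neighbors on a shortest hole. This is the cleaning step familiar from
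algorithms that detect holes \cite{cclsv}.

\begin{lemma}\label{clean}
Let $C$ be a shortest long hole of a graph $F^+$, of length $L\ge7j$. Let
$M$ consist of the vertices outside $C$ with a neighbor in every edge of
$C$. Then two vertices at distance $s$ along $C$ are at distance at least
$\min(s,j)$ in $F^+-M$.
\end{lemma}
Proof: Let $Q$ be a connected set of $t\le j$ vertices outside $C\cup M$,
with at least two neighbors on $C$. We show that these neighbors lie on
an arc of length at most $t+1$.

Suppose that an arc between consecutive neighbors has length $g\ge3$. If
$g\le L-2$, this arc and a shortest path through $Q$ form a long hole of
length at most $g+t+1$. So in any case $g\ge L-t-1$, as required. For
$t=1$ such an arc exists, because the vertex is not in $M$. Thus every
vertex outside $C\cup M$ has at most three neighbors on $C$. For larger
$t$ such an arc exists because $Q$ has at most $3t$ neighbors on $C$ and
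$6t<L$.

The lemma follows by splitting a path of length at most $j$ at its
vertices on $C$.
\hfill$\Box$

We now prove Proposition \ref{wit}. We use the skeletons and the numbers
$\lambda_h$ of $F=G[S]$. Their sum is bounded by Lemma \ref{size}. For
every $M$ and every node of $\Sigma(M)$ whose height is one of
$r,2r,\ldots,Ar$, we choose an $M$-full edge next to it. Let $Z$ be the
union of these edges. Then $|Z|\le2A\lambda_r$.

Let $C=vv_1\ldots v_{L-1}$ be a shortest long hole of $F^+=G[S+v]$. If
$L<7j$, we take $W=\{v_1,\ldots,v_{L-1}\}$. Otherwise, let $M$ be as in
Lemma \ref{clean}. All edges of $C$ are $M$-full. We put into $W$ the
vertices $v_i$ and $v_{L-i}$ for $1\le i\le j+1$.

The vertices $v_1$ and $v_{j+1}$ are at distance $j$ in $F-M$. So the
component of $\Sigma(M)$ containing $\tau v_1$ has a path of length
$j-8\ge2r$, and it survives $r$ rounds of leaf removal. Hence some node
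$t$ of height at least $r$ lies within distance $r$ of $\tau v_1$.

\medskip\noindent{\bf Case 1.}
The height of $t$ is at most $j$. Descending fewer than $r$ steps, we
reach a node whose height is a positive multiple of $r$. The edge chosen
for it lies in $Z$ and is within distance $2r+9$ of $v_1$ in $F-M$. We
add to $W$ this edge and a shortest path to it from $v_1$.

\medskip\noindent{\bf Case 2.}
The height of $t$ exceeds $j$. Take a path of length $2j$ in $\Sigma(M)$
with midpoint $t$, and $M$-full edges $f_1,f_2$ next to its ends. Let
$e=v_1v_2$. In $F-M$, the edges $f_1$ and $f_2$ are at distance at least
$2j-4$, and each is within distance $j+r+9$ of $e$. We add to $W$ both
edges and shortest paths to them from $e$.

\medskip
In both cases $|W|\le7j$. Let $W\subseteq T\subseteq S$, and let $G[T+v]$
be weakly chordal. We show that $M\cap T$ flags $v$ in this graph. The
full edges placed in $W$ remain full, distances do not decrease, and the
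paths in $W$ are present. So (F1) holds in Case 1 and (F2) holds in
Case 2.

It remains to check that $v$ is a $j$-cut. The vertices $v_j$ and
$v_{L-j}$ are full and, by Lemma \ref{clean}, at distance $j$ from $v$.
Suppose they lie in one component of $G[T\setminus M]$. Then this graph
has an induced path $Q$ from $v_1$ to $v_{L-1}$. By Lemma \ref{basic}(a)
in $G[T+v]$, every vertex of $Q$ is within distance 2 of $v$ in $F^+-M$.

Let $m=\lfloor L/2\rfloor$. We apply Lemma \ref{basic}(b) in $F$ to
$v_{m-1}v_mv_{m+1}v_{m+2}$ and the walk that follows $C$ from $v_{m-1}$
to $v_1$, then $Q$, and then $C$ from $v_{L-1}$ to $v_{m+2}$. It shows
that $Q$ meets $N[\{v_m,v_{m+1}\}]$. So $v_m$ or $v_{m+1}$ is within
distance 3 of $v$ in $F^+-M$, contrary to Lemma \ref{clean}. This proves
Proposition \ref{wit}.
\hfill$\Box$

\section{Lower bounds}

A disjoint union of 5-cycles has $5^{n/5}$ maximal weakly chordal induced
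subgraphs, so their number can be exponential. If long antiholes are
allowed, no bound with a base below 2 holds.

\begin{theorem}\label{lower}
For every $c<2$ and all large $n$, some graph with $n$ vertices has at
least $c^n$ maximal induced subgraphs without long holes. The same holds
with odd long holes in place of long holes.
\end{theorem}
Proof: We first construct a hypergraph by the deletion method \cite{eh}.
Fix a small $\gamma>0$ and an odd $k\ge5$ with $\gamma(1+\gamma)^k\ge2$.
Choose $\lceil\gamma2^kn\rceil$ hyperedges independently and uniformly
among the $k$-subsets of $n$ vertices. Let $I$ count the independent sets
of size $\lfloor n/2\rfloor$. Since $1-x\ge4^{-x}$ for $0\le x\le1/2$,
\[
\mathbb EI\ge2^{(1-2\gamma)n}/(4n+4).
\]
Call a Berge cycle {\em short} if its length is between 2 and 5.
Conditioned on one set of size $\lfloor n/2\rfloor$ being independent,
the expected number of short cycles is $O(1)$. So outcomes with at most
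$\gamma n$ short cycles contribute at least half of $\mathbb EI$. A given
set of size at least $(1/2+\gamma)n$ is independent with probability at
most $\exp(-\gamma(1+\gamma)^kn)\le\exp(-2n)$. Outcomes with such an
independent set contribute at most $4^n\exp(-2n)<1$.

Hence some outcome has $I\ge\mathbb EI/2-1$, at most $\gamma n$ short
cycles, and no independent set of size at least $(1/2+\gamma)n$. Delete a
vertex of each short cycle, with the hyperedges containing it. At least
$2^{-\gamma n}I$ independent sets of size at least $(1/2-\gamma)n-1$
remain. A maximal independent set contains at most $2^{\Ent(3\gamma)n}$
of them. For small $\gamma$ this gives at least $c^n$ maximal independent
sets.

Define $G$ so that every hyperedge induces a $k$-cycle, and all pairs not
in a common hyperedge are adjacent. Joining cycles in order to prevent
unwanted holes is also the idea of the reduction in \cite{heg}. Every
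cycle of length at most 5 in the complement of $G$ lies in one hyperedge.
In particular, so does every hole of length 5 in $G$. For a longer hole
$z_1z_2\ldots$, each set $\{z_i,z_{i+1},z_{i+3},z_{i+4}\}$ spans a
4-cycle in the complement. Consecutive sets share two vertices, so again
the hole lies in one hyperedge.

The long holes of $G$ are therefore exactly the hyperedges, and all are
odd. We restore the deleted vertices as isolated vertices.
\hfill$\Box$

\section{Discussion and conclusions}

We showed that the number of maximal weakly chordal induced subgraphs is
exponentially smaller than $2^n$, and obtained corresponding algorithms.
This confirms the hypothesis of \cite{bfpv} for weakly chordal graphs. It
does not settle the hypothesis for all hereditary classes.

Our constant $\eps$ is extremely small, mainly because $r$ is chosen
through the divergence of $\sum1/(r\log r)$. The true growth rate lies
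between $5^{1/5}$ and $2^{1-\eps}$, and determining it is open. We also
do not know how to derandomize the listing algorithm.

The natural next class is that of perfect graphs. Our proof does not
extend to it, because Lemma \ref{basic}(a) fails when even holes are
allowed. By Theorem \ref{lower}, any analogue of Theorem \ref{count} for
perfect graphs must use the absence of odd holes and odd antiholes
together.

\end{document}
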